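# The Integral Homotopy Classification of Boundary Value Problems with Parity Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savin, Sternin and Schulze classified elliptic boundary value problems with even or odd projections modulo 2-torsion, assuming that the projection and the dimension have the same parity. We obtain the classification over the integers, in every dimension. We also find the optimal bound for the torsion lost in their theorem. In even dimension $n$ it is the largest power of $2$ dividing $(n-1)!$, and in odd dimension it is $2^{(n+1)/2}$.

**Keywords:** elliptic boundary value problems, parity conditions, homotopy classification, $K$-theory

**2020 MSC:** Primary 58J32; Secondary 19K56, 19L47, 19L41

**Contents**

Introduction
1. Boundary value problems with parity conditions
2. Clifford modules and odd projections
3. The homotopy classification of boundary value problems
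4. The projectivized cotangent bundle
5. The optimal bound for the torsion

## Introduction

An elliptic operator on a manifold with boundary need not admit classical elliptic boundary conditions. The obstruction was found by Atiyah and Bott [3]. The operator always admits Fredholm conditions with data in the range of a pseudodifferential projection $P$, and one can ask how far such a problem is from a classical one.

Savin, Sternin and Schulze [15] studied this question when the principal symbol of $P$ is even or odd. Let $M$ be a compact connected manifold of dimension $n\ge2$, with boundary $X\neq\emptyset$ and interior $M^\circ$. Classical problems and problems with finite rank projections define a homomorphism
$$
\chi':K(T^*M^\circ)\oplus\mathbb Z\longrightarrow \mathrm{Ell}^{ev/odd}(M,\partial M)
$$
into the group of stable homotopy classes of problems with parity conditions. The main theorem of [15] says that $\chi'\otimes\mathbb Z[\frac12]$ is bijective if the parity of the projections is that of $n$.

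That theorem builds on the work of Gilkey [10] and of Savin and Sternin [16, 17]. Later work expressed the fractional part of twice the associated $\eta$-invariant as a linking number [18]. The survey [19] still states the classification modulo 2-torsion, and we know of no integral version in the literature.

Our first result removes both the localization and the condition on $n$. Glue two copies of $T^*M$ over $X$ by $(\xi,\tau)\mapsto(-\xi,\pm\tau)$, where $\tau$ is the conormal variable. Call the resulting space $T_\pm$, and let $\mathbb Z_2$ interchange the copies. Then (Theorem 1)
$$
\mathrm{Ell}^{ev}(M,\partial M)\simeq K(T_+/\mathbb Z_2)\oplus\mathbb Z,\qquad
\mathrm{Ell}^{odd}(M,\partial M)\simeq \frac{K_{\mathbb Z_2}(T_-)}{(1-\varepsilon)K_{\mathbb Z_2}(T_-)}\oplus\mathbb Z,
$$
where $\varepsilon$ is the sign character. In the setting of [15], Theorem 2 makes these groups explicit for orientable $X$. The torsion is already nonzero for balls.

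Our second result (Theorem 4) is the optimal quantitative form of the theorem of [15]. Put
$$
\nu_n=\begin{cases}\text{the largest power of }2\text{ dividing }(n-1)!,& n\text{ even},\\ 2^{(n+1)/2},& n\text{ odd}.\end{cases}
$$
*If the projections have the parity of $n$, then $\nu_n$ annihilates the kernel and the cokernel of $\chi'$. In each dimension there is a manifold for which the cokernel has exponent exactly $\nu_n$.* No orientability or spin condition is imposed.

The even case is the harder one. It rests on a bound for the order of the tautological line bundle on the projectivized cotangent bundle of an arbitrary closed $(2k+1)$-manifold (Theorem 3). Let $\mathrm{wt}(k)$ be the number of ones in the binary expansion of $k$. Cohen's immersion theorem [8] bounds this order by $2^{2k-\lceil \mathrm{wt}(k)/2\rceil}$. We prove the sharp bound $2^{2k-\mathrm{wt}(k)}$. For characteristic numbers, divisibility of this kind goes back to Atiyah and Hirzebruch [4]. The difficulty here is that torsion classes must also be controlled.

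The paper is arranged as follows. Section 1 reduces the classification of problems to that of symbols. Section 2 treats projections on the boundary, and Section 3 proves the classification. Section 4 is purely topological, and Section 5 applies it to $\chi'$.

## 1. Boundary value problems with parity conditions

### 1.1. Basic definitions

Fix a Riemannian metric and a collar of $X$ with normal coordinate $t$. Put $V=T^*X\simeq TX$, and write covectors at the boundary as $(\xi,\tau)\in V\oplus\mathbb R$. The orientation line bundle of $M$ or of $X$ is denoted by $\Lambda$. For a Euclidean bundle $N$, let $q:SN\to PN$ be the covering of its projective bundle by its sphere bundle. Bundle projections are denoted by $\pi$.

We use complex $K$-theory with compact supports. In it, a real line bundle stands for its complexification. Since $\widetilde K(\mathbb{RP}^{2k+1})=\mathbb Z_{2^k}$, every real line bundle $L$ over a complex of dimension at most $2k+1$ satisfies
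$$
2^k(1-L)=0.\tag{1}
$$

We consider elliptic first-order operators $D$ of the class of [15, §1.1], acting between bundles $E$ and $F$. Near $X$ they have the form $\gamma(\partial_t+A)$, where $\gamma$ is a bundle isomorphism and $A$ is tangential. Let $p$ be the spectral projection of $\sigma(A)$ for the right half-plane. A *spectral problem* $(D,P)$ is the Fredholm problem
$$
Du=f,\qquad Pu|_X=g\in\operatorname{Im}P,
$$
where $P$ is a pseudodifferential projection with principal symbol $p$. Problems of higher order reduce to these by [15, Theorems 6, 7].

**Definition 1.** The projection $p$ is *constant* if it does not depend on $\xi$, *even* if $p(-\xi)=p(\xi)$, and *odd* if $p(-\xi)=1-p(\xi)$. It is of *odd type* if it is the direct sum of a constant and an odd projection with respect to a splitting of $E|_X$.

This splitting is determined by $p(\xi)+p(-\xi)$, so it varies continuously under homotopies.

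We use the following facts from [15, §§1.2, 2]. Classical problems can be deformed into spectral problems in which $P=p$ is constant, and they are classified by $K(T^*M^\circ)$. For constant $p$ the class is obtained by contracting the boundary value $\gamma(i\tau+|\xi|(2p-1))$ of the symbol linearly to $\gamma(2p-1)$. For every bundle $E$ over $M$ and every constant projection in $E|_X$ there is a *model problem*, whose class and index are zero.

**Definition 2.** Two problems with even projections, or with projections of odd type, are *stably homotopic* if they become homotopic within that class after model problems are added. In the even case the equivalence classes form $\mathrm{Ell}^{ev}(M,\partial M)$. To obtain $\mathrm{Ell}^{odd}(M,\partial M)$, one also identifies, for $P$ of odd type, the sum $(D_1,P)\oplus(D_2,1-P)$ with the classical problem
$$
D_1u=f_1,\qquad D_2v=f_2,\qquad Pu|_X+(1-P)v|_X=g.\tag{2}
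$$

These are the groups of [15, §4]. The homomorphism $\chi'$ sends $K(T^*M^\circ)$ to the classical problems. It sends $1\in\mathbb Z$ to a model operator with $p=0$ and $P$ of rank one. This problem has index $-1$.

### 1.2. Reduction to symbols

By a *symbol* we mean the principal symbol of an operator $D$ as above, with $p$ in the class under consideration. A homotopy of its boundary value extends to $M$, since we can attach the homotopy as a collar. We identify $F|_X$ with $E|_X$ by $\gamma$ and deform $\sigma(A)$ linearly to $|\xi|(2p-1)$. The boundary value is then
$$
s_p=i\tau+|\xi|(2p-1).
$$
On the unit sphere $s_p^{-1}=-s_{1-p}$, so the inverse symbol has projection $1-p$.

Let $\mathrm{Sym}$ be the semigroup of stable homotopy classes of symbols, without the identification (2). Classical problems give a homomorphism $\kappa:K(T^*M^\circ)\to\mathrm{Sym}$.

**Lemma 1.** *The symbol and the index identify the semigroup of stable homotopy classes of problems with $\mathrm{Sym}\times\mathbb Z$.*

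*Proof.* Every symbol is that of a problem. Finite rank changes of the projections of model problems produce every index, so the mapping is onto.

A homotopy of symbols lifts to a homotopy of operators and projections. For injectivity it therefore suffices to compare problems $(D,P)$ and $(D',P')$ with the same symbol and index. A linear homotopy makes $D=D'$. Equality of the indices then says that $P$ and $P'$ have relative index zero. Such projections are homotopic through projections with the same symbol [21]. ∎

Suppose that symbols $\sigma,\sigma'$ have the same boundary value $s_p$. The standard rotation deforms $s_p\oplus s_p^{-1}$ to the identity. Attaching it to $\sigma\oplus\sigma'^{-1}$ defines an element $\mathrm{dif}(\sigma,\sigma')\in K(T^*M^\circ)$.

**Lemma 2.** *In $\mathrm{Sym}$ one has $\sigma=\sigma'+\kappa(\mathrm{dif}(\sigma,\sigma'))$.*

*Proof.* In $\sigma\oplus\sigma'^{-1}\oplus\sigma'$, attach the rotation either to the first two summands or to the last two. Then deform the identity to $i\tau+|\xi|$. The two results represent the two sides of the equality. They are isomorphic: over a collar on which $\sigma=\sigma'$, rotate the first summand into the third. ∎

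## 2. Clifford modules and odd projections

In this section $N$ is a Euclidean bundle of positive rank over a finite complex $B$. The group $\mathbb Z_2$ acts antipodally on $N$ and on $N\oplus\mathbb R$. We use the Mayer–Vietoris principle: a natural transformation of cohomology theories of pairs $(B,N)$ is bijective if it is bijective when $B$ is a point.

### 2.1. Clifford modules

A *Clifford module* is a Hermitian bundle $E$ with self-adjoint endomorphisms $\mathrm{cl}(\xi)$, linear in $\xi\in N$, such that $\mathrm{cl}(\xi)^2=|\xi|^2$. Let $C^*(N)$ be the $K$-theory of Clifford modules. If $N$ is oriented and of odd rank, let $C^*_+(N)$ be the summand on which the complex volume element acts as $1$. The next lemma is a form of Karoubi's Thom isomorphism [12].

**Lemma 3.**

1. *The assignment $E\mapsto[i\tau+\mathrm{cl}(\xi):E\to\varepsilon E]$ is an isomorphism $C^*(N)\to K^*_{\mathbb Z_2}(N\oplus\mathbb R)$. If $N$ has even rank, then $\varepsilon$ acts on this group as $-\det N$.*
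2. *Let $N$ be oriented and of odd rank. Then $E\mapsto[\mathrm{cl}(\xi):E\to\varepsilon E]$ is an isomorphism $C^*_+(N)\to K^*_{\mathbb Z_2}(N)$. The restriction $K^*_{\mathbb Z_2}(N\oplus\mathbb R)\to K^*_{\mathbb Z_2}(N)$ is split surjective, and the forgetful mapping $K^*_{\mathbb Z_2}(N)\to K^*(N)$ is zero.*

*Proof.* By Bott periodicity, $K^*_{\mathbb Z_2}(\mathbb R^{2m})$ has basis $\beta,\varepsilon\beta$, where $\beta$ is the Bott element. The group $K^*_{\mathbb Z_2}(\mathbb R^{2m+1})$ is freely generated by $\beta\cdot[\tau:1\to\varepsilon]$. Up to sign, these are the classes of the irreducible modules. The Mayer–Vietoris principle gives both isomorphisms.

Inverting the symbol $i\tau+\mathrm{cl}(\xi)$ shows that
$$
\varepsilon[E,\mathrm{cl}]=-[E,-\mathrm{cl}].\tag{3}
$$
In even rank the volume element identifies $(E,-\mathrm{cl})$ with $(E\otimes\det N,\mathrm{cl})$. This completes item 1.

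In item 2 the splitting is $[\mathrm{cl}(\xi)]\mapsto[i\tau+\mathrm{cl}(\xi)]$. The forgetful mapping therefore factors through the restriction $K^*(N\oplus\mathbb R)\to K^*(N)$, which is zero. ∎

In the situation of item 2, the pair formed by the ball and sphere bundles gives the exact sequence
$$
C^*_+(N)\xrightarrow{E\mapsto(1-\varepsilon)[E]}K^*(B)\oplus\varepsilon K^*(B)\longrightarrow K^*(PN)\longrightarrow C_+^{*+1}(N).\tag{4}
$$
Here $\varepsilon$ is sent to the tautological line bundle of $PN$.

### 2.2. Odd projections

For an odd projection $p$ in $\pi^*E$ over $SN$, the symbol $s_p:E\to\varepsilon E$ is equivariant.

**Lemma 4.** *The assignment $p\mapsto[s_p]$ identifies the Grothendieck group of homotopy classes of odd projections with $K_{\mathbb Z_2}(N\oplus\mathbb R)$. If an odd projection $p_0$ has positive rank everywhere, then every odd projection is, up to homotopy, a summand of a multiple of $p_0$.*

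*Proof.* An odd projection amounts to a bundle $L$ over $SN$, a bundle $E$ over $B$, and an isomorphism $q_*L\simeq\pi^*E$ over $PN$. Adding copies of $p_0$ brings these data into the stable range, where bundles and homotopy classes of isomorphisms are described by $K$-theory. So the semigroup with $p_0$ inverted is already a group, which proves the second assertion.

This group is the term $O^0(B)$ of the relative theory with exact sequence
$$
O^*(B)\to K^*(SN)\oplus K^*(B)\xrightarrow{q_*-\pi^*}K^*(PN)\to O^{*+1}(B).
$$
The isomorphism of Lemma 3 factors through $O^*(B)$, by $E\mapsto(1+\mathrm{cl})/2$. It remains to check that $C^*(N)\to O^*(B)$ is bijective when $B$ is a point.

Let $N=\mathbb R^d$ and $r=\lfloor(d-1)/2\rfloor$. The group $K(\mathbb{RP}^{d-1})=\mathbb Z\oplus\mathbb Z_{2^r}$ is generated by $1$ and $q_*1$. On $K^1$ the mapping $q_*$ is bijective, because both groups are zero or both are generated by the class of a point. Hence $O^1=0$, and $O^0$ is a subgroup of index $2^r$ in $K(S^{d-1})$.

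The positive eigenbundles of the irreducible modules freely generate a subgroup of the same index. For even $d$ there is one such bundle, of rank $2^r$. For odd $d>1$ there are two, with classes $2^{r-1}\pm\beta$. For $d=1$ they form the standard basis of $K(S^0)$. ∎

## 3. The homotopy classification of boundary value problems

### 3.1. The symbol class

Put $\mathcal K=K(T_+/\mathbb Z_2)$ in the even case and $\mathcal K=K_{\mathbb Z_2}(T_-)$ in the odd case. Restriction to the boundary gives an exact sequence
$$
\mathcal B^{-1}\xrightarrow{\delta}K(T^*M^\circ)\xrightarrow{j}\mathcal K\xrightarrow{r}\mathcal B^0\xrightarrow{\delta}K^1(T^*M^\circ),\tag{5}
$$
where $\mathcal B^*=K^*((V/\mathbb Z_2)\times\mathbb R)$ or $\mathcal B^*=K^*_{\mathbb Z_2}(V\oplus\mathbb R)$, respectively. The mapping $\delta$ factors through the coboundary of the pair $(T^*M,T^*M|_X)$.

A symbol $\sigma$ with even projection descends to $T_+/\mathbb Z_2$ and defines a class $[\sigma]\in\mathcal K$. If the projection is of odd type, we contract the constant part of $s_p$ to a bundle isomorphism, as in §1.1. We regard the odd part as a mapping $E\to\varepsilon E$. The symbol then extends equivariantly to $T_-$ and again defines $[\sigma]\in\mathcal K$. In both cases
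$$
[\kappa(w)]=j(w),\qquad [\sigma]-[\sigma']=j(\mathrm{dif}(\sigma,\sigma')).
$$

The space $V/\mathbb Z_2$ is the fibrewise open cone over $PV$. So in the even case there is an exact sequence
$$
K^*(X)\to K^*(PV)\to\mathcal B^*\to K^{*+1}(X)\to K^{*+1}(PV),
$$
in which $[\operatorname{Im}p]$ is sent to $\pm[s_p]$. If $\dim X$ is odd, then $PV$ has a section, and
$$
\mathcal B^*\simeq K^*(PV)/K^*(X).\tag{6}
$$
If $\dim X$ is even, then (6) still holds in degree zero. Indeed, a vector field with isolated zeros factors $K^1(V)\to K^1(X)$ through copies of $K^1(\mathbb R^{\dim X})=0$. Hence $K^1(X)$ injects into $K^1(SV)$, and therefore into $K^1(PV)$.

**Proposition 1.** *The symbol class identifies the Grothendieck group of $\mathrm{Sym}$ with $\mathcal K$.*

*Proof.* In the odd case fix a symbol $\sigma_0$ with odd projection $p_0$, for example that of the Euler operator $d+d^*$. In the even case put $\sigma_0=0$.

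1) *Surjectivity.* Let $x\in\mathcal K$. By (6) or Lemma 4, we have $r(x+m[\sigma_0])=[s_p]$ for some $m\geq0$ and some even or odd $p$. Thus $\delta[s_p]=0$, and the class of $s_p$ in $K(T^*M|_X)$ extends to $T^*M$.

Consequently $s_p\oplus1_G$, for some bundle $G$, is homotopic to the boundary value of an elliptic symbol on $M$. Attach this homotopy as a collar and deform $1_G$ to $i\tau+|\xi|$. We obtain a symbol $\sigma$ with $r[\sigma]=[s_p]$. Then $x+m[\sigma_0]-[\sigma]$ lies in the range of $j$, so it is the class of a classical problem.

2) *The composition $\kappa\delta$ is zero in the Grothendieck group.* Let $\omega\in\mathcal B^{-1}$.

In the odd case, Lemma 4 over $X\times S^1$ represents $\omega$ by a loop of odd projections based at some $mp_0$. Attach this loop to $m\sigma_0$ as a collar. The new symbol is homotopic to $m\sigma_0$, and their difference is $\pm\delta\omega$. Lemma 2 gives $\kappa\delta\omega=0$.

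In the even case, $\omega\in K(V/\mathbb Z_2)$ is the class of an even isomorphism $b:\pi^*G\to\pi^*G'$ over $SV$. The formula
$$
2p_\theta-1=\begin{pmatrix}\cos\theta&b^{-1}\sin\theta\\ b\sin\theta&-\cos\theta\end{pmatrix},\qquad0\le\theta\le\pi,
$$
defines a path of even projections with constant endpoints. The family $s_{p_\theta}$, contracted at its ends, is the product of $b$ with the Bott element. Embed $G\oplus G'$ in a trivial bundle and attach the path to a model symbol. The result is homotopic to the model symbol, and it is classical with class $\pm\delta\omega$.

3) *Injectivity.* Let $[\sigma]=[\sigma']$. We first make the boundary values equal.

In the even case, (6) shows that the ranges of the two projections become isomorphic over $PV$ after model symbols are added. After adding further model symbols with zero projection, we can rotate one projection into the other.

In the odd case, Lemma 4 makes the odd parts equal after a multiple of $\sigma_0$ is added to both symbols and a homotopy is applied. Now add to each symbol a model symbol in the source bundle of the other. For its projection take the constant part of the other's projection, extended by zero. The constant parts then agree as well.

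We now have $j(\mathrm{dif}(\sigma,\sigma'))=0$, so $\mathrm{dif}(\sigma,\sigma')$ lies in the range of $\delta$. Lemma 2 and step 2 complete the proof. ∎

### 3.2. The classification theorem

**Theorem 1.** *For every $n\ge2$, the mapping $(D,P)\mapsto([\sigma(D)],\operatorname{ind}(D,P))$ induces isomorphisms of groups*
$$
\mathrm{Ell}^{ev}(M,\partial M)\simeq K(T_+/\mathbb Z_2)\oplus\mathbb Z,\qquad
\mathrm{Ell}^{odd}(M,\partial M)\simeq\frac{K_{\mathbb Z_2}(T_-)}{(1-\varepsilon)K_{\mathbb Z_2}(T_-)}\oplus\mathbb Z .
$$

*Proof.* Let $\sigma_1,\sigma_2$ be symbols with projections $p$ and $1-p$. Any symbol occurs as $\sigma_1$, since one can take $\sigma_2=\sigma_1^{-1}$. The formula
$$
2p_\theta-1=\begin{pmatrix}(2p-1)\cos\theta&\sin\theta\\ \sin\theta&-(2p-1)\cos\theta\end{pmatrix},\qquad0\le\theta\le\frac\pi2,\tag{7}
$$
deforms $p\oplus(1-p)$ to the constant projection onto the diagonal.

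If $p$ is even, so is $p_\theta$. Thus $\sigma_1+\sigma_2$ lies in the range of $\kappa$, and $\mathrm{Sym}$ is a group. The first isomorphism follows from Lemma 1 and Proposition 1.

In the odd case the identification (2) makes every class invertible. Hence $\mathrm{Ell}^{odd}(M,\partial M)$ is the quotient of $\mathcal K\oplus\mathbb Z$ by the corresponding relations. Both sides of the identification have the same index, so it suffices to compare their symbol classes.

Let $w\in K(T^*M^\circ)$ be the class of problem (2). The mapping $(u,v)\mapsto u+v$ is bijective on $\operatorname{Im}p_\theta$ for all $\theta$. At $\theta=0$ it is the boundary symbol of (2). Thus (7) gives a homotopy of classical elliptic problems. It follows that $w$ is obtained by attaching (7) to $\sigma_1\oplus\sigma_2$ and then contracting linearly.

On the odd part of $p$, both deformations are equivariant as mappings $\varepsilon E\oplus E\to E\oplus\varepsilon E$. On the constant part, $p_\theta$ stays constant, so the contraction can equally be made at $\theta=0$. Therefore $j(w)=\varepsilon[\sigma_1]+[\sigma_2]$.

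The relation $[\sigma_1]+[\sigma_2]=j(w)$ thus reads $(1-\varepsilon)[\sigma_1]=0$. Since the classes $[\sigma_1]$ generate $\mathcal K$, the second isomorphism follows. ∎

**Corollary 1.** *If the parity of the projections is opposite to that of $n$, then*
$$
\mathrm{Ell}^{ev/odd}(M,\partial M)\otimes\mathbb Z[\tfrac12]\simeq\bigl(K(T^*M)\oplus\mathbb Z\bigr)\otimes\mathbb Z[\tfrac12].
$$
*If the parities agree, then $\chi'\otimes\mathbb Z[\frac12]$ is bijective, which is the theorem of [15].*

*Proof.* Invert $2$ in (5), and in the odd case take the summand on which $\varepsilon=1$. Then $\mathcal B^*$ becomes the invariant part of $K^*(T^*M|_X)\otimes\mathbb Z[\frac12]$. By [15, Proposition 2] applied to $X$, the gluing involution acts here as $(-1)^{n-1}$ for $T_+$ and as $(-1)^n$ for $T_-$.

If the parities agree, the invariant part is zero. Otherwise it is the whole group, and the five lemma identifies (5) with the sequence of the pair $(T^*M,T^*M|_X)$. ∎

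**Remark 1.** When the parities agree, the index formula of [15] shows that $\operatorname{ind}(D,P)+d(\operatorname{Im}P)$ depends only on the symbol. Here $d$ is the dimension functional of [16, 17]. So the symbol class and $d(\operatorname{Im}P)$ also form a complete set of invariants.

### 3.3. Manifolds with orientable boundary

**Theorem 2.** *Let $X$ be orientable. If $n$ is even, then*
$$
\mathrm{Ell}^{ev}(M,\partial M)\simeq K(T^*M^\circ)\oplus\mathbb Z\oplus K(PV)/K(X).
$$
*If $n$ is odd, then*
$$
\mathrm{Ell}^{odd}(M,\partial M)\simeq\frac{K(T^*M^\circ)\oplus K(T^*X)}{\{(i_!a,-2a):a\in K(T^*X)\}}\oplus\mathbb Z,
$$
*where $i_!$ is the direct image under the embedding of $X$ in the collar.*

*Proof.* Let $n$ be even. The glued boundary has a neighborhood in $T_+$ of the form $(V\oplus\mathbb R_t)\times\mathbb R_\tau$, with the antipodal action on the first factor. By Lemma 3, restriction from $K^*_{\mathbb Z_2}(T_+)$ to the glued boundary is split surjective. Hence $K^*(T^*M^\circ)\to K^*_{\mathbb Z_2}(T_+)$ is split injective in both degrees. This mapping factors through $j$. So $\delta=0$ and (5) splits, and it remains to use (6).

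Let $n$ be odd. Now the neighborhood in $T_-$ is $V\oplus\mathbb R_t\oplus\mathbb R_\tau$, with the antipodal action. A Clifford module $E=E^+\oplus E^-$ over $V$ is graded by the volume element $\Gamma$. The assignment $E\mapsto a=[\mathrm{cl}:E^+\to E^-]$ identifies $\mathcal B^*$ with $K^*(T^*X)$, by the Mayer–Vietoris principle.

The classes $\mu_\pm(a)=[i\tau+\mathrm{cl}(\xi)\pm t\Gamma]$ give two right inverses of $r$ in each degree. Thus $\mathcal K\simeq K(T^*M^\circ)\oplus K(T^*X)$. The difference $\mu_+(a)-\mu_-(a)$ is obtained by joining the two half-lines in $t$. It is the product of $a$ with the Bott element in $(t,\tau)$, that is, $\pm j(i_!a)$.

By (3) and conjugation with $\Gamma$, we have $\varepsilon\mu_+=-\mu_-$. Therefore
$$
(1-\varepsilon)\mu_+(a)=2\mu_+(a)\mp j(i_!a).
$$
Also $(1-\varepsilon)j=0$, so Theorem 1 gives the result. ∎

**Example.** For $X=S^{2k+1}$, the first mapping in (4) is multiplication by $2^k(1-\varepsilon)$ on $K^*(X)$. For $X=S^{2k}$ bounding a ball, $i_!:\mathbb Z^2\to\mathbb Z$ is onto. Hence
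$$
\mathrm{Ell}^{ev}(B^{2k+2},S^{2k+1})\simeq\mathbb Z^2\oplus\mathbb Z_{2^k},\qquad
\mathrm{Ell}^{odd}(B^{2k+1},S^{2k})\simeq\mathbb Z^2\oplus\mathbb Z_2 .
$$

## 4. The projectivized cotangent bundle

**Theorem 3.** *Let $X$ be any closed manifold of dimension $2k+1$, let $V=T^*X$, and let $\ell$ be the tautological line bundle over $PV$. Then*
$$
2^k\,k!\,(1-\ell)=0\quad\text{in }K(PV).
$$

For $k=0$ the bundle $\ell$ is trivial. For $k=1$ the manifold immerses in $\mathbb R^4$ [11, 8], so $\ell$ is induced from $\mathbb{RP}^3$ and (1) applies. In the rest of this section $k\ge2$.

By (1), the order of $1-\ell$ is a power of $2$. We therefore localize at $2$, and in this section $\mathbb Z$ means $\mathbb Z_{(2)}$. Homology of pointed spaces is reduced, and $\mathbf P=\mathbb{RP}^\infty$.

We use the following standard facts about connective $K$-theory $ku$, with $\pi_*ku=\mathbb Z[v]$, and oriented bordism $MSO$ (see [1, 2, 5, 20]).

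- **(a)** One has $ku_{2i-1}(\mathbf P)=\mathbb Z_{2^i}$ for $i\ge1$, and all other groups vanish. The invariant $\rho$ embeds these groups in $\mathbb Q/\mathbb Z$, compatibly with $v$. Here $\rho$ is the difference between the reduced $\eta$-invariants of the spin$^c$ Dirac operator and of its twist by the real line bundle.
- **(b)** The $k$th stage $J\to ku$ of the minimal Adams resolution is a composition of $k$ maps, each zero in mod 2 cohomology. It maps $\pi_*J$ isomorphically onto the ideal $(2,v)^k$.
- **(c)** The class $2^i\mathrm{ch}_i\in H^{2i}(ku;\mathbb Q)$ comes from an integral class.
- **(d)** The spectrum $MSO$ is a wedge of suspensions of $H\mathbb Z$ and $H\mathbb Z_2$. The groups $H_{odd}(MSO;\mathbb Z)$ are annihilated by $2$.

Say that a spectrum of finite type has *length at most $k$* if it has a $k$-step filtration whose quotients are wedges of suspensions of $H\mathbb Z_2$. By (b) and induction on the filtration, every map from $ku$ to such a spectrum is null on $J$.

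### 4.1. A bordism invariant

Let $W$ be a compact oriented $d$-manifold with a real line bundle $L$ and a map $(W,\partial W)\to(A,*)$. Put $\zeta=TW-\mathbb R^d$, and let $\ell$ also denote the tautological bundle of $P(TW)$. The stable tangent bundle of $P(TW)$ is $\zeta\oplus(\zeta\otimes\ell)\oplus\ell^{\oplus d}$.

The first two Stiefel–Whitney classes of $\zeta\oplus(\zeta\otimes\ell)$ vanish already over $BSO\times\mathbf P$. Fix a spin structure there. The zero set of a generic section of $\ell^{\oplus d}$ over $P(TW)$ is then a spin manifold of dimension $d-1$. Map it to $\mathbf P$ by the classifying map of $\ell\otimes L$, and take its $ku$-fundamental class. This defines
$$
y:MSO_d(A\wedge\mathbf P_+)\longrightarrow ku_{d-1}(A\wedge\mathbf P).
$$

When $TW$ is replaced by $TW\oplus\mathbb R$, the new coordinate can be taken as the last component of the section, and the zero set does not change. Hence $y$ is a bordism invariant and commutes with suspension. In particular, it is defined for spectra $A$.

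Let $W_X$ be the disc bundle of $\Lambda$ over $X$, with $L=\Lambda$. It is oriented and has dimension $2k+2$. Let $Y=W_X/\partial W_X$ be the Thom space. We obtain
$$
y(W_X)\in ku_{2k+1}(Y\wedge\mathbf P).
$$

**Lemma 5.** *If $k!\,y(W_X)=0$, then Theorem 3 holds for $X$.*

*Proof.* Let $e$ be the $ku$-Euler class of $\ell\otimes\mathbb C$. The manifold $P(TW_X)$ is spin$^c$ and has dimension $4k+3$. The zero set above is dual to $e^{k+1}$.

Since $TW_X=V\oplus\Lambda$, the bundle $P(TW_X)$ has the section $P\Lambda$, whose complement retracts onto $PV$. Lefschetz duality gives
$$
ku^{2k+2}(PV)\simeq ku_{2k+1}\bigl(P(TW_X),\ \partial P(TW_X)\cup P\Lambda\bigr).
$$

The bundle $\ell\otimes\Lambda$ is trivial on $P\Lambda$. So the last group maps to $ku_{2k+1}(Y\wedge\mathbf P)$, and $e^{k+1}$ is sent to $y(W_X)$. On fibres this map is the inclusion $\mathbb{RP}^{2k+1}\subset\mathbf P$. As $Y$ is connected, the cofibre has no homology below degree $2k+3$. The map on $ku_{2k+1}$ is therefore injective.

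Thus $k!\,e^{k+1}=0$ on $PV$. In periodic $K$-theory $e^{k+1}$ becomes $\pm(1-\ell)^{k+1}=\pm2^k(1-\ell)$. ∎

### 4.2. A formula for the characters

We shall show that every character of $ku_{2k+1}(Y\wedge\mathbf P)$ vanishes on $k!\,y(W_X)$. By [7], there is a spectrum $R$ with
$$
[A,R]=\operatorname{Hom}(ku_{2k-1}(A\wedge\mathbf P),\mathbb Q/\mathbb Z).
$$
Let $Q=Q_k$ be its connective cover. By (a), $\pi_{2i}Q=\mathbb Z_{2^{k-i}}$ for $0\le i\le k$, and the other homotopy groups vanish. Since $Y$ is connected and $\pi_{-1}R=0$, the characters in question are the homotopy classes of maps
$$
u:Y\longrightarrow Z:=\Omega^\infty\Sigma^2Q.
$$

Smash the cofibration $\Sigma^2ku\to ku\to H\mathbb Z$ with $\mathbf P$ and dualize. All homotopy groups of the duals, shifted as above, lie in even degrees, so we may pass to connective covers. We find that the fibre of $Q_k\to Q_{k-1}$ is a wedge of suspensions of $H\mathbb Z_2$. As $Q_0=0$, the spectrum $Q$ has length at most $k$.

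Multiplication in $ku$ followed by $\rho$ is a character of $ku_{2k-1}(ku\wedge\mathbf P)$. It defines a map $\varphi:ku\to Q$. By (a), $\varphi$ is onto on homotopy groups, with kernel $(2,v)^k$. It is null on $J$, so (b) gives a cofibration
$$
J\longrightarrow ku\xrightarrow{\ \varphi\ }Q .
$$

An integral class becomes divisible by $2$ when pulled back by a map that is zero in mod 2 cohomology. By (b) and (c), there are classes $\iota_i\in H^{2i}(J;\mathbb Z)$, $0\le i\le k$, that are rationally equal to $2^{i-k}\mathrm{ch}_i$. The class $\iota_i$ takes the value $1$ on the generator $2^{k-i}v^i$ of $\pi_{2i}J$. Hence
$$
(\iota_i):J\longrightarrow\prod_{i=0}^k\Sigma^{2i}H\mathbb Z\tag{8}
$$
is bijective on homotopy groups through degree $2k+1$.

Passing to cofibres, we obtain classes $z_i\in H^{2i}(Q;\mathbb Q/\mathbb Z)$ with $\varphi^*z_i=2^{i-k}\mathrm{ch}_i\bmod\mathbb Z$. The Bockstein of $z_i$ is, up to sign, the coboundary of $\iota_i$. We use the same letters for the induced classes on infinite loop spaces.

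Let $\mathcal A_i$ be the component of degree $2i$ of the multiplicative Pontryagin class $\mathcal A=\prod x/\sinh x$. We have
$$
\frac{x}{\sinh x}=\sum_i(2-2^i)B_i\frac{x^i}{i!},
$$
and the numbers $(2-2^i)B_i$ are 2-integral by von Staudt's theorem. So $i!\,\mathcal A_i$ is a polynomial in the Pontryagin classes with 2-integral coefficients. The same then holds for $2^i\mathcal A_i$.

**Lemma 6.** *For every character $u$,*
$$
2\,u(y(W_X))=\pm2\sum_{i=0}^k\bigl\langle (2^{k-i}\mathcal A_{k-i})\,u^*z_i,\ [W_X,\partial W_X]\bigr\rangle .
$$

*Proof.* Omit the factors $2$ and $\pm2$. The two sides are then the values on $u_*[W_X]$ of two homomorphisms
$$
\Phi,\Phi':MSO_{2k}(Q\wedge\mathbf P_+)=MSO_{2k}(Q)\oplus MSO_{2k}(Q\wedge\mathbf P)\longrightarrow\mathbb Q/\mathbb Z.
$$

By (d), $MSO\wedge\mathbf P$ is a wedge of suspensions of $H\mathbb Z_2$, so $2$ annihilates the second summand. The cokernel of $\varphi_*:MSO_{2k}(ku)\to MSO_{2k}(Q)$ embeds in $MSO_{2k-1}(J)$. By (8), this group is a sum of groups $H_{odd}(MSO;\mathbb Z)$, so it too is annihilated by $2$. It is therefore enough to prove that $\Phi\varphi_*=\pm\Phi'\varphi_*$.

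Fix a large $m$. Every element of $MSO_{2k}(ku)$ is represented by a closed oriented $2m$-manifold $W$ with a class $E\in ku^{2m-2k}(W)$. By the definitions, the value of $\Phi'\varphi_*$ on it is $\int_W\mathrm{ch}E\cdot\mathcal A\bmod\mathbb Z$. The value of $\Phi\varphi_*$ is, up to sign, the $\rho$-invariant of $P(TW)$ with coefficients in $E(1-\ell)^m$.

The double cover $S(TW)$ bounds the ball bundle of $TW$, with the antipodal action. The spin$^c$ structure extends equivariantly, and the coefficients extend as $E(1-\varepsilon)^m$. The fixed point set is $W$, with normal bundle $TW$.

By the equivariant Atiyah–Patodi–Singer theorem [5, 9], $\rho$ is congruent modulo $\mathbb Z$ to the fixed point contribution of the involution. This contribution is
$$
\pm\int_W2^m\,\mathrm{ch}E\prod_{a=1}^m\frac{x_a/2}{\sinh(x_a/2)}\cdot\frac1{2\cosh(x_a/2)}=\pm\int_W\mathrm{ch}E\cdot\mathcal A .
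$$
The sign depends only on $m$, since the spin$^c$ structure is induced from $BSO(2m)$. ∎

### 4.3. Chern classes

So far all arguments have been stable. We now use the fact that $u$ is a map of spaces. Put $m_i=2^{k-i}\,i!$ for $0\le i\le k$. These numbers are even because $k\ge2$.

**Lemma 7.** *For every $u:Y\to Z$ and $0\le i\le k$, one has $m_i\,u^*z_i=0$.*

*Proof.* Consider the fibre sequence
$$
\Omega Z\longrightarrow F\xrightarrow{\ \lambda\ }BU\longrightarrow Z,\qquad F=\Omega^\infty\Sigma^2J .
$$
By (8), through degree $2k+3$ the cohomology of $F$ is that of $\prod_{i\le k}K(\mathbb Z,2i+2)$.

STEP 1. *Every mod 2 class of degree at most $2k+2$ on $BU$ comes from $Z$.* This is a variant of Kuhn's connectivity theorem [13], and we prove it directly.

Let $\mathcal R$ be the $E_\infty$ ring spectrum $H\mathbb Z_2\wedge BU_+$, with product given by the Whitney sum. The tautological map $BU\to GL_1\mathcal R$ comes from a map of spectra $\Sigma^2ku\to gl_1\mathcal R$. Since $\Omega^\infty\mathcal R=\prod_aK(H_a(BU;\mathbb Z_2),a)$, every mod 2 class on $BU$ is induced by this map.

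The spectrum $gl_1\mathcal R$ is simply connected. For $a\ge1$, its Postnikov section in degrees $[a,2a-1]$ is equivalent to that of $\mathcal R$ [14, §5.2]. Taking $a=2,4,\dots,2^k$, we see that the truncation of $gl_1\mathcal R$ to degrees below $2^{k+1}$ has length at most $k$.

The map from $\Sigma^2ku$ to this truncation is therefore null on $\Sigma^2J$, and it extends over $\Sigma^2Q$. Since $2k+2<2^{k+1}$, the assertion follows.

STEP 2. *Through degree $2k+2$, the total Chern class satisfies*
$$
\lambda^*c=\prod_{i=0}^k\exp\bigl((-1)^im_i\iota_i\bigr)\quad\text{in }H^*(F;\mathbb Z).\tag{9}
$$
The right-hand side makes sense, because $m^s/s!$ is a 2-integral multiple of $m$ whenever $m$ is even and $s\ge1$.

Both sides are congruent to $1$ modulo $2$, the left one by Step 1. They agree rationally, since $c=\exp\sum(-1)^ii!\,\mathrm{ch}_{i+1}$ on $BU$ and $\lambda^*\mathrm{ch}_{i+1}=2^{k-i}\iota_i$. Both take sums in $F$ to products. If they differ, the lowest term $g\ne0$ of their difference is thus a primitive torsion class of even degree, divisible by $2$.

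Let $2^s$, $s\geq1$, be the highest power of $2$ dividing $g$. Then $g$ determines a nonzero primitive permanent cycle in the term $E_{s+1}$ of the Bockstein spectral sequence. Its image in $E_\infty$ is zero, because $g$ is torsion.

For our product of Eilenberg–MacLane spaces this spectral sequence is known [6]. The term $E_{s+1}$ is the tensor product of two algebras. One is polynomial on the primitive classes $\iota_i$ and $x^{2^s}$, where $x$ runs over certain even-degree Steenrod operations on the $\iota_i$. The other is exterior on the odd-degree classes $d_{s+1}(x^{2^s})$.

Hence the primitive elements of even degree are linear combinations of powers $\iota_i^{2^a}$ and $x^{2^a}$. Such a combination is a permanent cycle only if it involves the $\iota_i$ alone. In that case, if nonzero, it remains nonzero in $E_\infty$. This contradiction proves (9).

STEP 3. *A relation on $\Omega Z$.* Write $\Omega a$ for the cohomology suspension of a class $a$ on $Z$.

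By (9), we have $\lambda^*c_{i+1}=2h_i$ with
$$
h_i\equiv\pm\frac{m_i}2\,\iota_i\quad\text{modulo the ideal generated by the }m_l\iota_l,\ l<i.
$$
For monomials containing two different variables, this follows from the divisibility noted after (9). If $\iota_l^s$ occurs with $s\ge2$, then $2(l+1)\le k+1$. So $4$ divides $m_l$, and $m_l^s/(2\,s!)$ is a multiple of $m_l$.

The classes $\lambda^*c_{i+1}$ vanish on $\Omega Z$. By induction on $i$, we obtain $m_i\iota_i=0$ and $h_i=\frac{m_i}2\iota_i$ on $\Omega Z$.

By Step 1, choose a mod 2 class $\bar c$ on $Z$ that restricts to $c_{i+1}$. Regard $\lambda$ as an inclusion and pull $\bar c$ back to the pair $(BU,F)$. Lift a representing cocycle to an integral cochain $b$ that vanishes on $F$. Choose a cochain $f$ such that $b+2f$ is a cocycle representing $c_{i+1}$.

Then $f|_F$ is a cocycle, and its class $h$ satisfies $2h=\lambda^*c_{i+1}$. The integral Bockstein $\beta_2$ of the relative class is represented by $\delta b/2=-\delta f$, so it is the coboundary of $-h$. Pull back to the pair formed by the cone over $\Omega Z$ and $\Omega Z$. This gives $h|_{\Omega Z}=\beta_2(\Omega\bar c)$.

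Since $2(h_i-h)=0$, we have $h_i-h=\beta_2(a)$ for a mod 2 class $a$ on $F$. Therefore $\frac{m_i}2\iota_i=\beta_2(\Omega\bar c+a)$ on $\Omega Z$.

On $\Omega Z$, the class $\iota_i$ is the Bockstein of $\pm\Omega z_i$. This Bockstein is injective in positive degrees, because $\Omega Z$ is rationally trivial. Hence
$$
\frac{m_i}2\,\Omega z_i=\tfrac12(\Omega\bar c+a)\quad\text{in }H^{2i+1}(\Omega Z;\mathbb Q/\mathbb Z),\tag{10}
$$
where $\frac12$ denotes the inclusion $\mathbb Z_2\subset\mathbb Q/\mathbb Z$.

The class $a$ is a polynomial in Steenrod operations on the $\iota_l$. So $\Omega\bar c+a|_{\Omega Z}$ is a polynomial in suspensions of mod 2 classes on $Z$.

STEP 4. *Descent to $X$.* Let $o:\widetilde X=S\Lambda\to X$ be the orientation cover. A unit vector in $\Lambda$ determines a loop in $Y$, so $u$ gives a map $\tilde u:\widetilde X\to\Omega Z$.

The Thom isomorphism identifies the cohomology of $Y$ with that of $X$ with coefficients twisted by $\Lambda$. Under this identification, $\tilde u^*\Omega\theta=o^*u^*\theta$ for every class $\theta$ on $Z$. In particular, $\tilde u^*(\Omega\bar c+a)=o^*a'$ for some $a'\in H^{2i+1}(X;\mathbb Z_2)$. Now (10) gives
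$$
o^*\Bigl(\frac{m_i}2\,u^*z_i-\tfrac12a'\Bigr)=0.
$$
The composition of $o^*$ with the transfer is multiplication by $2$. Hence $m_i\,u^*z_i=0$. ∎

*Proof of Theorem 3.* Since $k!$ is even, Lemmas 6 and 7 give, for every character $u$,
$$
k!\,u(y(W_X))=\pm\sum_{i=0}^k\binom ki\bigl\langle\bigl((k-i)!\,\mathcal A_{k-i}\bigr)\,m_i\,u^*z_i,\ [W_X,\partial W_X]\bigr\rangle=0.
$$
Thus $k!\,y(W_X)=0$, and Lemma 5 applies. ∎

## 5. The optimal bound for the torsion

We return to integer coefficients.

**Theorem 4.** *Consider even projections if $n$ is even, and projections of odd type if $n$ is odd. Then $\nu_n$ annihilates the kernel and the cokernel of*
$$
\chi':K(T^*M^\circ)\oplus\mathbb Z\longrightarrow\mathrm{Ell}^{ev/odd}(M,\partial M).
$$
*The cokernel has exponent exactly $\nu_n$ for $M=\mathbb{CP}^k\times B^2$ when $n=2k+2$, and for $M=\mathbb{RP}^{2k}\times[0,1]$ when $n=2k+1$.*

In terms of Theorem 1, we have $\chi'(w,m)=(j(w),\operatorname{ind}w-m)$. So it suffices to study $j$, taken modulo $(1-\varepsilon)\mathcal K$ in the odd case.

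### 5.1. Even projections

Let $n=2k+2$. Since $(2k+1)!=2^kk!\,(2k+1)!!$, the number $\nu=\nu_n$ is the largest power of $2$ dividing $2^kk!$. By (5) and (6), we must show that $\nu$ annihilates $K^*(PV)/K^*(X)$.

The bundle $N=V\otimes\Lambda$ is oriented. We have $PN=PV$, and the tautological bundle of $PN$ is $\ell\Lambda$. Theorem 3 and (1) give $\nu(1-\ell\Lambda)=0$. By (4), there is a virtual Clifford module $E$ over $N$ with $[E]=\nu$ in $K(X)$. Its positive eigenbundle $L$ over $SN$ satisfies $q_*L=\pi^*E=\nu$.

Let $z\in K^*(PN)$. The coboundary of $q^*z$ in $K^{*+1}(N)$ comes from $K^{*+1}_{\mathbb Z_2}(N)$, so it vanishes by Lemma 3. After subtracting from $z$ an element of $K^*(X)$, we may thus assume that $q^*z=0$. Then
$$
\nu z=q_*(L)\,z=q_*(L\cdot q^*z)=0.
$$
This proves the upper bound.

Now let $M=\mathbb{CP}^k\times B^2$, so that $K(X)=\mathbb Z[x]/(x^{k+1})$, where $1+x$ is the hyperplane bundle. By the proof of Theorem 2, the cokernel of $\chi'$ is $K(PV)/K(X)$.

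The $K(X)$-module $C^0_+(V)$ is generated by the exterior algebra $S$ of the complex tangent bundle of $\mathbb{CP}^k$, and $2[S]=(2+x)^{k+1}$. If an integer $m$ annihilates the cokernel, then (4) shows that $m/[S]\in K(X)$. The coefficient of $x^k$ in $1/[S]$ is
$$
(-1)^k\,4^{-k}\binom{2k}k=(-1)^k\frac{(2k-1)!!}{2^k\,k!}.
$$
Hence $\nu$ divides $m$.

### 5.2. Odd projections

Let $n=2k+1$ with $k\ge1$. By Lemma 3, $\varepsilon+\Lambda$ annihilates $\mathcal B^*$. Together with (1), this gives
$$
2^{k+1}=2^k(1+\Lambda)=2^k(1-\varepsilon)\quad\text{on }\mathcal B^*.
$$
So for $x\in\mathcal K$, the element $2^{k+1}x-2^k(1-\varepsilon)x$ lies in the range of $j$. This proves the bound for the cokernel.

For the kernel, suppose that $j(w)=(1-\varepsilon)x$. The element $(\varepsilon+\Lambda)x$ lies in the range of $j$, on which $\varepsilon=1$. Hence $j((1+\Lambda)w)=0$, and $(1+\Lambda)w=\delta\omega$ for some $\omega$. It follows that
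$$
2(1+\Lambda)w=(1+\Lambda)^2w=\delta\bigl((\varepsilon+\Lambda)\omega\bigr)=0.
$$
By (1) on $M$, we get $2^{k+1}w=2^k(1+\Lambda)w=0$.

Finally, let $M=\mathbb{RP}^{2k}\times[0,1]$. Let $\mathrm{cl}_0$ be an irreducible Clifford action of $\mathbb R^{2k+1}$. For $x\in S^{2k}$ and $\xi\perp x$, put $\mathrm{cl}(\xi)=i\,\mathrm{cl}_0(x)\mathrm{cl}_0(\xi)$. This descends to a fibrewise irreducible Clifford module over $\mathbb{RP}^{2k}$. That module freely generates $C^0(T^*\mathbb{RP}^{2k})$ over
$$
K(\mathbb{RP}^{2k})=\mathbb Z[\Lambda]/\bigl(\Lambda^2-1,\ 2^k(1-\Lambda)\bigr).
$$

Let $A$ be its Dirac operator. Restriction to one end of $M$ maps the cokernel of $\chi'$ to
$$
K(\mathbb{RP}^{2k})/(1+\Lambda)=\mathbb Z_{2^{k+1}},
$$
and it sends the spectral problem for $\partial_t+A$ to a generator. This completes the proof of Theorem 4. ∎

**Corollary 2.** *Under the parity assumption of Theorem 4, the sum of $\nu_n$ copies of any problem is equivalent, in the sense of Definition 2, to the sum of a classical problem and a finite rank modification of a model problem. No smaller number of copies suffices for all manifolds of dimension $n$.*
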